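\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cC}{\mathcal C}

\title[Sturm--Hurwitz lower bound for quantum graphs]{An asymptotically sharp Sturm--Hurwitz lower bound for quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a non-zero function on a compact metric graph $\Gamma$ which is orthogonal to the first $k-1$ eigenfunctions of a Schr\"odinger operator changes sign at least $(\ell/|\Gamma|-o(1))k$ times. Here $|\Gamma|$ is the total length and $\ell$ is an explicit variant of the girth. Unlike the lower bound of Band and Charron, the estimate does not deteriorate with the number of eigenfunctions involved, and it needs no genericity assumption. For Baire-generic edge lengths, the constant is optimal on every tree and on every loop-free graph of minimal degree at least three. We also show that the metric dependence cannot be removed.
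\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}

In 1836, Sturm proved that a non-trivial combination of the eigenfunctions $f_j,\dots,f_k$ of an interval has between $j-1$ and $k-1$ zeroes \cite{Stu,BH}. His lower bound involves only the lowest index. Hurwitz established the periodic version for infinite sums: a function whose Fourier series starts at frequency $n$ changes sign at least $2n$ times \cite{Hur}. Eremenko and Novikov proved the analogue for Fourier integrals \cite{EN}.

On a quantum graph with first Betti number $\beta$, a generic eigenfunction $f_k$ has between $k-1$ and $k-1+\beta$ zeroes \cite{GSW,Ber}. Without genericity, an eigenfunction may live on a single cycle. Hofmann, Kennedy, Mugnolo and Pl\"umer showed that it still has at least $(\ell_{\min}/|\Gamma|-o(1))k$ nodal domains, where $\ell_{\min}$ is the shortest edge length \cite{HKMP}.

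Linear combinations on graphs were studied by Band and Charron \cite{BC}. For a $W$-generic graph with Dirichlet conditions on its boundary $V_b$, and $F=\sum_{i=1}^Ma_if_{k_i}$ with $k_1<\dots<k_M$ and all $a_i\ne0$, they proved that the number $N(F)$ of zeroes satisfies
\begin{equation}\label{BC}
k_1-1-(M-1)(|V_b|+2\beta-2)\le N(F)\le k_M-1+\beta+(M-1)(|V_b|+2\beta-2).
\end{equation}
They also showed that the upper bound is attained. The lower bound, however, is empty for $M\ge k_1$ as soon as some vertex has degree three or more. In particular, it does not decide whether $N(F)$ must tend to infinity with $k_1$. To our knowledge, \eqref{BC} has not been improved since.

Another line of work bounds the nodal set of high-frequency sums on manifolds and non-branching spaces by means of optimal transport \cite{St,SS,CF}. The underlying transport inequality was studied on star graphs in \cite{DS}. These bounds contain a power of $\|F\|_{L^1}/\|F\|_{L^\infty}$, so they degenerate when $F$ concentrates.

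In this paper we prove a lower bound which, like those of Sturm and Hurwitz, depends on $F$ only through its lowest frequency.

\subsection{Definitions}

\begin{itemize}
\item $\Gamma$ is a connected metric graph with finitely many edges, all of finite length. Its total length is $|\Gamma|$ and its distance is $d(\cdot,\cdot)$.
\item $V_b$ is the set of \emph{boundary vertices} (degree one), and all other vertices are \emph{inner}. $V_*$ is the set of \emph{branch vertices} (degree at least three).
\item $H=-\partial_x^2+W$, with $W\in L^\infty(\Gamma)$ real. At an inner vertex, functions are continuous and their outgoing derivatives sum to zero (Kirchhoff conditions). Each boundary vertex carries a Dirichlet or a Neumann condition.
\item $\lambda_1\le\lambda_2\le\dots$ are the eigenvalues of $H$ and $f_1,f_2,\dots$ is an orthonormal basis of eigenfunctions. All functions on $\Gamma$ are real. We recall Weyl's law $\sqrt{\lambda_k}=\pi k/|\Gamma|+O(1)$, see \cite{BK,HKMP}.
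\item As in \cite{BC}, $\Gamma$ is \emph{$W$-generic} if no eigenfunction vanishes at an inner vertex, and $N(F)$ is the number of zeroes of $F$ in $\Gamma\setminus V_b$.
\item For $F\in L^2(\Gamma)$, consider the piecewise constant functions $\varsigma:\Gamma\to\{\pm1\}$ with $\varsigma F\ge0$ almost everywhere. The number $S(F)$ of \emph{sign changes} is the least number of jumps of such a $\varsigma$ in the interiors of the edges, and $S(F)=\infty$ if there is no such $\varsigma$. If $F$ is continuous, then $S(F)\le N(F)$.
\item A \emph{circuit} is a cycle, or a simple path joining two distinct boundary vertices. The length of the shortest circuit is $\ell_0$, and
\[
\ell=\min\Big\{\ell_0,\ \min_{b\in V_b,\ \cC\text{ a cycle}}\big(d(b,\cC)+\tfrac12|\cC|\big)\Big\}.
\]
Thus $\ell=\ell_0$ if $\Gamma$ is a tree or has no boundary vertices.
\end{itemize}

\section{Results}

The main theorem holds on every graph and allows infinite sums.

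\begin{thm}\label{main}
There is a constant $C=C(\Gamma,H)$ with the following property. If $\lambda\ge2$ and $F\in L^2(\Gamma)\setminus\{0\}$ is orthogonal to all eigenfunctions with eigenvalue less than $\lambda$, then
\[
S(F)\ge\frac{\ell}{\pi}\sqrt\lambda\,\Big(1-\frac{C}{\sqrt{\log\lambda}}\Big).
\]
\end{thm}

By Weyl's law, this gives the following strengthening of \eqref{BC}.

\begin{cor}\label{cor}
In the setting of \eqref{BC}, with $k_1\ge2$,
\[
N(F)\ge\max\Big\{k_1-1-(M-1)(|V_b|+2\beta-2),\ \ \frac{\ell}{|\Gamma|}\,k_1\Big(1-\frac{C}{\sqrt{\log k_1}}\Big)\Big\},
\]
where $C$ is independent of $M$, of the $k_i$ and of the $a_i$. The second bound needs no genericity.
\end{cor}

The second bound is the larger one once $(M-1)(|V_b|+2\beta-2)$ exceeds $(1-\ell/|\Gamma|+o(1))k_1$. Its leading term is best possible, even for finite sums on generic graphs.

\begin{thm}\label{sharp}
Let $W=0$, with Dirichlet conditions on $V_b$. Fix a combinatorial graph which has a branch vertex, no loops and no vertices of degree two. For a residual set of edge lengths, $\Gamma$ is $0$-generic and carries finite linear combinations $F$, with arbitrarily large lowest index $k_1$, such that
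\[
N(F)\le\frac{\ell_0}{\pi}\sqrt{\lambda_{k_1}}+1.
\]
If moreover $\ell=\ell_0$, which is automatic for trees and when $V_b=\emptyset$, then
\[
\liminf_{k\to\infty}\ \frac1k\min\{N(F):F\text{ is a finite combination with }k_1\ge k\}=\frac{\ell}{|\Gamma|}.
\]
\end{thm}

Finally, no bound depending only on $k_1$ and the topology can tend to infinity, and $\ell$ cannot in general be replaced by $\ell_0$.

\begin{thm}\label{examples}
Let $W=0$, with Dirichlet conditions on $V_b$.
\begin{itemize}
\item[(a)] For every $k$ there are a $0$-generic star with three edges and a finite combination $F$ with $k_1>k$ and $N(F)=1$.
\item[(b)] On a loop with one pendant edge, the constant $\ell/\pi$ in Theorem \ref{main} is optimal for all edge lengths, including those for which $\ell<\ell_0$.
\end{itemize}
\end{thm}

\begin{remark}
We do not claim that the remainder in Theorem \ref{main} is optimal. Nor do we determine the best constant for each individual choice of lengths, or for a general graph with $\ell<\ell_0$.
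\end{remark}

\section{Proof of Theorem \ref{main}}

We erase the vertices of degree two, which changes $S(F)$ by a bounded amount. After rescaling and adding a constant to $W$, we may assume that $\ell=\pi$ and $W\ge1$. Put
\[
\om=\sqrt\lambda,\qquad h_0=\tfrac1{10}\min\big(\ell_{\min},\|W\|_\infty^{-1/2}\big).
\]
We may assume that $\om$ is large and that $n=S(F)$ is finite. Let $p_1,\dots,p_n$ be the jumps of an optimal $\varsigma$. The letters $C,c$ denote positive constants depending only on $\Gamma$ and $H$.

On $\Gamma\times\R$ we define
\[
w(\cdot,y)=H^{-1/2}e^{-|y|\sqrt H}F,\qquad [w]=|w|+|\nabla w|.
\]
Let $\mathcal V$ be the space of $H^1$ functions on $\Gamma\times\R$ which are continuous across the lines over inner vertices and vanish on the lines over Dirichlet vertices. Then $w\in\mathcal V$ and
\begin{equation}\label{weak}
\mathfrak a(w,\varphi):=\iint(\nabla w\cdot\nabla\varphi+Ww\varphi)=2\int_\Gamma F\varphi(\cdot,0)\qquad(\varphi\in\mathcal V).
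\end{equation}
Away from $y=0$, the function $w$ is $H^2$ over each edge and satisfies the vertex conditions.

A \emph{chart} is a unit speed path $\gamma:[-t,t]\to\Gamma\setminus V_*$, with $t\le h_0$, which turns back exactly at boundary vertices. It provides a complex coordinate $z=\xi+iy$ for the point $(\gamma(\xi),y)$. We pull back $W$, $F$ and $w$, changing the signs of $F$ and $w$ after a reflection at a Dirichlet vertex. In a chart,
\begin{equation}\label{pde}
\Delta w=Ww-2F\,\delta_{y=0}.
\end{equation}
Near a branch vertex $v$, the coordinate $x$ on each edge is the distance to $v$. We write $Q_v(t)=\{d(x,v)\le t,\ |y|\le t\}$.

\subsection{Strategy of the proof}

The spectral gap forces $w$ to decay like $e^{-\om|y|}$. We multiply $[w]$ by a weight which vanishes at the points $(p_i,0)$ and grows like $e^{n|y|}$. If $n$ is noticeably smaller than $\om$, the resulting measure has almost no mass at large $|y|$. We then show that it has almost no mass anywhere else either, which is absurd.

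Section \ref{s:carleman} contains the local inequality which is used over the edges and along the vertex lines. Section \ref{s:weight} constructs the weight, and is where $\ell$ enters. The points $(v,0)$ with $v\in V_*$ need a different argument, given in Sections \ref{s:star} and \ref{s:vertex}. Section \ref{s:global} combines these estimates.

The general tools are classical. Adding a variable to study sums of eigenfunctions is standard, see \cite{JL,EN}. The inequality of Section \ref{s:carleman} is of the type introduced by Carleman \cite{Car}. For Descartes' rule with generalized derivatives, see \cite{Kar}.

\subsection{An inequality with holomorphic weights}\label{s:carleman}

\begin{lemma}\label{carleman}
Let $O\subset\mathbb C$ be open, of sufficiently small diameter $t\le c$, and let $P$ be holomorphic near $\overline O$.
\begin{itemize}
\item[(a)] If $f\in W^{1,1}$ is real, has compact support in $O$, and $\Delta f$ is a finite measure, then $\iint|P|[f]\le Ct\iint|P||\Delta f|$.
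\item[(b)] If $w$ solves \eqref{pde} in $O$, and $PF$ is real and of one sign on $O\cap\R$, then for $0\le\chi\in C_c^\infty(O)$,
\[
\iint\chi|P|[w]\le C\iint(|\nabla\chi|+|\Delta\chi|)\,|P|[w].
\]
\end{itemize}
\end{lemma}

\begin{proof}
We have $\bar\partial(P\partial f)=\frac14P\Delta f$ and $\partial(\bar Pf)=\bar P\partial f$. So $P\partial f$ and $\bar Pf$ are the convolutions of the right-hand sides with $1/(\pi z)$ and $1/(\pi\bar z)$. These kernels have $L^1$ norm $2t$ on $\{|z|\le t\}$, which gives (a).

For (b), let $f=\chi w$ and $g=2\nabla\chi\cdot\nabla w+w\Delta\chi$, so that $\Delta f=Wf+g-2\chi F\delta_{y=0}$. Since $\iint P\Delta f=0$, the sign condition gives
\[
2\int_\R\chi|PF|\le\iint|P|(|Wf|+|g|).
\]
Hence $\iint|P||\Delta f|\le2\iint|P|(|Wf|+|g|)$. We apply (a) and absorb the term containing $W$.
\end{proof}

\subsection{The weight attached to a point}\label{s:weight}

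Fix $p\in\Gamma\setminus V_b$ and let $s=\min(d(p,V_b),\pi/2)$. We define a \emph{root} and a function $A$ as follows.
\begin{itemize}
\item If $s<\pi/2$, the root is the boundary vertex $b$ nearest to $p$, and $A(x)=\min(d(x,b),\pi)$.
\item If $s=\pi/2$, the root is $p$, and $A(x)=\min(\pi/2+d(x,p),\pi)$.
\end{itemize}
In both cases let $B(x)=(s-d(x,p))_+$. The functions $A,B$ are $1$-Lipschitz, $0\le B\le A\le\pi$, and $A(p)=B(p)=s$. The normalization $\ell=\pi$ gives two facts.
\begin{itemize}
\item[(G1)] If $x$ is not the root and $A(x)<\pi$, then $x\notin V_b$, and $A$ has slope $-1$ in exactly one direction at $x$ and slope $+1$ in the others.
\item[(G2)] If $x\ne p$ and $B(x)>0$, then $x\notin V_b$, and $B$ has slope $+1$ in exactly one direction at $x$ and slope $-1$ in the others.
\end{itemize}
Indeed, suppose that two shortest paths from $x$ to a point $o$ start in different directions. Up to their first meeting point they form a cycle $\cC$ with $d(o,\cC)+\frac12|\cC|\le d(x,o)$. This is impossible if $d(x,o)<\pi/2$, and also if $o\in V_b$ and $d(x,o)<\pi$. The statements about $V_b$ follow from the definitions of $s$ and $\ell$.

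Now set
\[
\Theta(z)=2\cos z-2\cos s,\qquad u_p(x,y)=\max_{B(x)\le t\le A(x)}\log|\Theta(t+iy)|.
\]
The identity
\begin{equation}\label{theta}
\tfrac14|\Theta(t+iy)|^2=(\cos t-\cosh y\cos s)^2+\sinh^2y\sin^2s
\end{equation}
shows that the maximum is attained at $A(x)$ or at $B(x)$.

\begin{lemma}\label{weight}
The following hold, with constants independent of $p$ and of $\rho\in(0,h_0]$.
\begin{itemize}
\item[(a)] For $|y|\ge1$ we have $u_p=|y|+O(1)$. For $|y|\le1$, put $\varrho=|d(x,p)+iy|$. Then $c\varrho^2\le e^{u_p}\le C\varrho$, and $e^{u_p}\ge c\varrho$ if $d(x,V_*)\le h_0$. Moreover, $e^{u_p}$ is $C$-Lipschitz on $\{|y|\le1\}$ and $u_p$ is $C/\rho$-Lipschitz on $\{|y|\ge\rho\}$.
\item[(b)] Given a chart $\gamma$ and $y_0\in\R$, there is a function $P_p(z)=\Theta(t\pm z)$, with $t\in\R$, such that $\log|P_p|\le u_p$ in the chart, with equality at $z=iy_0$. If $\gamma$ passes through $p$, equality holds throughout the chart.
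\item[(c)] Given $v\in V_*$ and $y_0\ge2\rho$, there are numbers $\alpha_0$ and $\alpha_e$ of size at most $C/\rho$, with $\alpha_e+\alpha_{e'}\ge0$ for distinct edge ends $e,e'$ at $v$, such that over $e$
\[
u_p(x,y)\ge u_p(v,y_0)+\alpha_ex+\alpha_0(y-y_0)-C|z|^2/\rho^2
\]
whenever $z=x+i(y-y_0)$ satisfies $|z|\le\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $\Theta(z)=-4\sin\frac{z-s}2\sin\frac{z+s}2$. So for $t\in[0,\pi]$ and $|y|\le1$, the modulus $|\Theta(t+iy)|$ is comparable to $|t-s+iy|\,|t+s+iy|$. Also,
\[
\min\big(d(x,p)/3,\pi/2\big)\le\max(A-s,s-B)\le d(x,p),
\]
as one sees by separating the cases $d(x,p)\le3s$ and $d(x,p)>3s$. If $d(x,V_*)\le h_0$, then $s\ge h_0$ or $d(x,p)\ge h_0$. This gives the bounds for $|y|\le1$. The other claims follow from the formula for $\Theta$, since $u_p$ is the larger of $\log|\Theta(A+iy)|$ and $\log|\Theta(B+iy)|$.

Before proving (b) and (c), we make two observations. The first is that
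\begin{equation}\label{spine}
\text{if }A(x)=s\pm d(x,p),\text{ then the maximum is attained at }A(x).
\end{equation}
With the minus sign, $A=B$. With the plus sign, $\cos A+\cos B$ equals $2\cos s\cos d(x,p)$ if $d(x,p)\le s$, and is at most $\cos2s+1$ otherwise. So it is at most $2\cos s$, and \eqref{theta} gives \eqref{spine}. By (G1), the hypothesis of \eqref{spine} holds if $x$ is joined to $p$ by a segment of length at most $2h_0$ with no branch vertex in its interior. It also holds if the root is $b\in V_b$ and $d(x,b)\le4h_0$.

For the second observation, call $t\in\R$ \emph{admissible at $x$} if $\arccos(\cos t)\in[B(x),A(x)]$. In that case $u_p(x,y)\ge\log|\Theta(t+iy)|$ for all $y$. Let $\gamma(\xi)$, $\xi\ge0$, be half of a chart, or an initial segment of length $h_0$ of an edge at a branch vertex. Write $x_0=\gamma(0)$. If the root is a boundary vertex, assume that it is at distance more than $3h_0$ from $x_0$. Then the following numbers are admissible at $\gamma(\xi)$:
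\begin{itemize}
\item[(i)] $A(x_0)+\xi$, if $A(x_0)=\pi$ or $A$ initially increases;
\item[(ii)] $A(x_0)-\xi$, if $A(x_0)=\pi$ or $A$ initially decreases;
\item[(iii)] $B(x_0)-\xi$, if $B(x_0)=0$ or $B$ initially decreases;
\item[(iv)] $B(x_0)+\xi$, if $B(x_0)=0$, or if $B$ initially increases and $\gamma$ avoids $p$.
\end{itemize}
Indeed, by (G1) and (G2), each of these numbers coincides with $A$, respectively $B$, until one of three things happens. If $A$ reaches $\pi$ at $\xi_1$, then afterwards $B\le\pi/2\le\pi-(\xi-\xi_1)\le A$. If $B$ reaches $0$ at $\xi_1$, then afterwards $B\le\xi-\xi_1\le h_0\le A$. Finally, in (ii), the path may reach the root, which is then $p$. Beyond it, $A(x_0)-\xi=B$.

(b) Suppose that $\gamma$ passes through $p$, or that $x_0=\gamma(0)$ is within $3h_0$ of a root in $V_b$. Then \eqref{spine} applies along $\gamma$, and $u_p=\log|\Theta(t\pm z)|$ identically. Here we use that $|\Theta(t+iy)|$ is even in $t$, and that it is symmetric about $t=\pi/2$ when $s=\pi/2$. Otherwise, let $t\in\{A(x_0),B(x_0)\}$ be a maximizer at $(x_0,y_0)$. By (i)--(iv), $t+|\xi|$ is admissible on one half of the chart and $t-|\xi|$ on the other.

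(c) Put $m(t)=\log|\Theta(t+iy_0)|$. Suppose first that $t=A(v)$ is a maximizer and $m'(t)\ge0$. Then $t+x$ is admissible on all edges but at most one, and $t-x$ is admissible on the remaining one.

Otherwise, $t=B(v)$ is a maximizer and $m'(t)\le0$. Then $t-x$ is admissible on all edges, except possibly one along which $B$ increases. On that edge $t+x$ is admissible. If $A(v)=B(v)$, this follows from (i), because $A\ge B$. If $A(v)>B(v)$, then $A(v)$ is not a maximizer, so the segment avoids $p$ by \eqref{spine}, and (iv) applies.

In both cases the minorants $\log|\Theta(t\pm x+iy)|$ have slope $\alpha_e=|m'(t)|$ at $(v,y_0)$, with at most one exception, where $\alpha_e=-|m'(t)|$. Their first and second derivatives are $O(1/\rho)$ and $O(1/\rho^2)$ for $y\ge\rho$. Taylor's formula gives (c).
\end{proof}

\subsection{Descartes' rule on a star}\label{s:star}

Let $v\in V_*$ have degree $\kappa$, and let $0<a\le h_0$. On each of the $\kappa$ segments $[0,a]$ leaving $v$, put $\mathcal L=\partial_x^2-W$ and define $\phi_0,\phi_1,\dots$ by
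\[
\mathcal L\phi_0=\mathcal L\phi_1=0,\qquad\mathcal L\phi_m=\phi_{m-2}\quad(m\ge2),
\]
with $\phi_0(0)=\phi_1'(0)=1$ and all other Cauchy data at $0$ equal to zero. We expand $\phi_m$ in powers of $W$ by Picard iteration. The term of order zero is $x^m/m!$. The term of order $i$ is non-negative and at most
\[
\binom{\lfloor m/2\rfloor+i}{i}\frac{\|W\|_\infty^i\,x^{m+2i}}{(m+2i)!}\le\frac{x^m}{m!}\cdot\frac{(\|W\|_\infty x^2)^i}{i!}.
\]
Therefore
\begin{equation}\label{powers}
\frac{x^m}{m!}\le\phi_m(x)\le\sqrt2\,\frac{x^m}{m!}.
\end{equation}
Define $D_{2j}g=\mathcal L^jg/\phi_0$ and $D_{2j+1}g=\phi_0^2(D_{2j}g)'$. Then
\[
(D_mg)'=\phi_0^{\pm2}D_{m+1}g,\qquad\tfrac12\le\phi_0^{\pm2}\le2,\qquad D_j\phi_m(0)=\delta_{jm},\qquad D_m\phi_m=1.
\]

We recall Descartes' rule together with its proof, since we need the case of equality. Suppose that $D_kg$ does not vanish on $[0,a]$, and let $c_m=D_mg(0)$. Let $Z_m$ be the number of zeroes of $D_mg$ in $(0,a]$, with multiplicities defined by the $D_j$. Just to the right of $0$, the function $D_mg$ has the sign $\sigma_m$ of the first non-zero term of $c_m,\dots,c_k$. If $Z_m\ge1$, Rolle's theorem provides $Z_m-1$ zeroes of $D_{m+1}g$, and one more if $\sigma_m=\sigma_{m+1}$. None of these exceeds the largest zero of $D_mg$. Hence
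\begin{equation}\label{descartes}
Z_m\le Z_{m+1}+\mathbf 1_{\sigma_m\ne\sigma_{m+1}},\qquad Z_0\le\text{number of sign changes of }(c_0,\dots,c_k).
\end{equation}

The next lemma says that a function with few sign changes is controlled, as a distribution, by those moments which respect the vertex conditions.

\begin{lemma}\label{star}
Let $f=(f_e)$ be supported in $\{x\le a/2\}$ with $S(f)\le\nu$. Put
\[
L=\nu+\kappa+1,\qquad\mu_e(m)=\frac{m!}{a^m}\int_0^af_e\,\phi_{e,m}.
\]
Suppose that for some $\theta_0>0$ and all $m<L$,
\[
\Big|\sum_e\mu_e(m)\Big|\le\theta_0\quad(m\text{ even}),\qquad\max_{e,e'}|\mu_e(m)-\mu_{e'}(m)|\le\theta_0\quad(m\text{ odd}).
\]
Then every $\varphi\in\bigcap_j\operatorname{Dom}H^j$ satisfies
\[
\Big|\int f\varphi\Big|\le C^L\theta_0\max_{m\le L}\frac{a^m}{m!}\|D_m\varphi\|_\infty .
\]
\end{lemma}

\begin{proof}
Let $\nu_e$ be the number of sign changes of $f_e$. They may be taken in $(0,a/2]$.

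\emph{Step 1: discrete signs.} There are $\kappa L$ numbers $|\mu_e(m)|$ with $m<L$. So for some $\theta=(4\kappa)^i\theta_0$ with $0\le i\le\kappa L$, none of them lies in $(\theta,4\kappa\theta]$. Let $s_e(m)=0$ if $|\mu_e(m)|\le\theta$, and $s_e(m)=\operatorname{sgn}\mu_e(m)$ otherwise.

For odd $m$, the vector $s(m)=(s_e(m))_e$ has equal entries. For even $m$, it is zero or contains both signs. Consequently,
\begin{equation}\label{jump}
s(m)=s(m+1)=0\qquad\text{or}\qquad\sum_e|s_e(m+1)-s_e(m)|\ge2.
\end{equation}

Consider on the edge $e$ either of the measures $f_e\,dx\mp2\theta\delta_a$. It has $\nu'\le\nu_e+1$ sign changes. We claim that its integrals against $\phi_0,\dots,\phi_{L-1}$ change sign at most $\nu'$ times. If not, there are indices $m_0<\dots<m_{\nu'+1}$ at which they alternate. For each $i\le\nu'$, some positive combination of $\phi_{m_i}$ and $\phi_{m_{i+1}}$ has integral zero. A non-trivial combination of these $\nu'+1$ functions vanishes at the $\nu'$ sign changes. Its coefficients in the $\phi_m$ change sign at most $\nu'$ times. By \eqref{descartes}, these zeroes are simple and there are no others in $(0,a]$. So its integral is not zero, a contradiction.

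By \eqref{powers}, the normalized moments of the two measures are $\mu_e(m)\mp\theta_m$ with $2\theta\le\theta_m\le4\theta$. Their signs record whether $s_e(m)=1$ and whether $s_e(m)=-1$, respectively. Hence
\begin{equation}\label{variation}
\sum_{m=0}^{L-2}|s_e(m+1)-s_e(m)|\le2\nu_e+2.
\end{equation}

\emph{Step 2: marks.} Fix an edge $e$. In $[0,L-1]$, call an integer $m$ a \emph{mark} if $s_e(m)=0$, and call $m+\frac12$ a mark if $s_e(m)s_e(m+1)=-1$. Put
\[
\iota(m)=\tfrac12\mathbf 1_{s_e(m)=0}+\tfrac12\mathbf 1_{s_e(m+1)=0}+\mathbf 1_{s_e(m)s_e(m+1)=-1}.
\]
By \eqref{jump}, $\iota(m)+\frac12\sum_{e'\ne e}|s_{e'}(m+1)-s_{e'}(m)|\ge1$. Summing over $m$ and using \eqref{variation}, we find that the number of marks is at least
\[
L-1-\sum_{e'\ne e}(\nu_{e'}+1)\ge\nu_e+1.
\]

For an integer mark $m$, let $b_m=\phi_m$. For a mark $m+\frac12$, let $b_{m+1/2}$ be a positive combination of $\phi_m$ and $\phi_{m+1}$ which is orthogonal to $f_e$. These functions are linearly independent, since distinct marks have distinct integer parts. In a combination $\sum t_jb_j$, each non-zero coefficient of a $\phi_m$ has the sign of some $t_j$ with $|j-m|\le\frac12$. So if $k$ marks are used, these coefficients change sign at most $k-1$ times. By \eqref{descartes}, any $k$ of the $b_j$ can therefore interpolate arbitrary values at any $k$ points of $(0,a]$.

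\emph{Step 3: interpolation.} Let $\psi$ satisfy $D_m\psi(0)=0$ for $m<L$, and $0<D_L\psi\le1$ on $[0,a]$. We claim that
\begin{equation}\label{remainder}
\Big|\int_0^af_e\psi\Big|\le\theta\,\frac{(5a)^L}{L!}.
\end{equation}
For $k\in\{\nu_e,\nu_e+1\}$, subtract from $\psi$ a combination of $k$ of the $b_j$, so that the difference $g_k$ vanishes at the sign changes of $f_e$, and also at $a$ if $k=\nu_e+1$. Let $c_m=D_mg_k(0)$. The sequence $c_0,\dots,c_L$ has at most $k$ sign changes, while $Z_0\ge k$. So all the inequalities in \eqref{descartes} are equalities. This has two consequences.

First, $g_k$ has sign $(-1)^k$ near $0$, and in $(0,a)$ it changes sign exactly at the prescribed points. Thus the two integrals $\int f_eg_k$ have opposite signs (in the weak sense), and $\int f_e\psi$ lies between the two numbers $\int f_e(\psi-g_k)$.

Secondly, there are points $\xi_0\ge\xi_1\ge\dots\ge\xi_{L-1}\ge0$ with $D_mg_k(\xi_m)=0$. If $Z_m\ge1$, let $\xi_m$ be the largest zero of $D_mg_k$. Then $D_{m+1}g_k$ has no zeroes other than those given by Rolle's theorem, so it has none beyond $\xi_m$. The last non-zero term of $c_0,\dots,c_{L-1}$, if there is one, is negative. Hence $Z_m=0$ forces $c_m=\dots=c_{L-1}=0$, and we take $\xi_m=0$.

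By downward induction on $m$, we get $|D_mg_k(x)|\le(2x)^{L-m}/(L-m)!$ for $x\ge\xi_m$, and in particular for $x=a$. Integrating repeatedly from $a$ back to $0$ gives
\[
|c_m|\le\sum_{i=0}^{L-m}\frac{(2a)^i}{i!}\,\frac{(2a)^{L-m-i}}{(L-m-i)!}=\frac{(4a)^{L-m}}{(L-m)!}.
\]
Only integer marks contribute to $\int f_e(\psi-g_k)$. At such a mark $m$, the coefficient of $b_m$ in $g_k$ is $c_m$, because $m\pm\frac12$ are not marks. Also $|\int f_e\phi_m|\le\theta a^m/m!$. Summing over $m$ proves \eqref{remainder}.

\emph{Step 4: conclusion.} On each edge, write $\varphi=\sum_{m<L}D_m\varphi(0)\phi_m+\tilde\varphi$. The vertex conditions for the functions $H^j\varphi$ say that $D_m\varphi(0)$ is the same on all edges for even $m$, and sums to zero over the edges for odd $m$. So the sum contributes at most $\kappa L\theta_0\max_m\frac{a^m}{m!}\|D_m\varphi\|_\infty$ to $\int f\varphi$.

Let $t=\|D_L\varphi\|_\infty$. If $t=0$, then $\tilde\varphi=0$. Otherwise we apply \eqref{remainder} to $(\tilde\varphi+2t\phi_L)/(3t)$ and to $\phi_L$. Since $\theta\le(4\kappa)^{\kappa L}\theta_0$, the lemma follows.
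\end{proof}

\subsection{Local behaviour of $w$ near a branch vertex}\label{s:vertex}

We now show that the order of the singularity of $w$ at $(v,0)$ is essentially at most the number of nearby sign changes.

\begin{prop}\label{vertex}
Let $v\in V_*$ have degree $\kappa$, let $4R\le h_0$, and let $\nu$ be the number of the $p_i$ within distance $4R$ of $v$. Let $R\le R'<R'+\tau\le2R$ and $\Sigma=Q_v(R'+\tau)\setminus Q_v(R')$. Then
\[
\iint_{Q_v(R)}\Big(\frac{|y|}R\Big)^{\nu+\kappa+3}[w]\le C^{\nu+1}\tau^{-6}\iint_\Sigma[w].
\]
\end{prop}

\begin{proof}
Put $a=4R$, $L=\nu+\kappa+1$ and $\mathcal E=\iint_\Sigma[w]$. Let $\chi(x,y)=\chi_1(x)\chi_1(|y|)\ge0$ be a cutoff equal to $1$ on $Q_v(R')$ and supported in $Q_v(R'+\tau)$, with $|\nabla^j\chi|\le C\tau^{-j}$ for $j\le2$. Put $f=\chi_1F$. By \eqref{weak},
\[
\mathfrak a(\chi w,\varphi)=2\int f\varphi(\cdot,0)+G(\varphi),\qquad G(\varphi)=\iint_\Sigma w\,(2\nabla\chi\cdot\nabla\varphi+\varphi\Delta\chi).
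\]
The embedding $W^{1,1}\subset L^2$ on squares of side $\tau$ gives $\|w\|_{L^2(\Sigma)}\le C\mathcal E/\tau$. Hence $|G(\varphi)|\le C\tau^{-3}\mathcal E\|\varphi\|_{H^1(\Sigma)}$.

Over each edge at $v$, the function
\[
\mathcal P_m(x,y)=\frac{m!}{a^m}\sum_{0\le2j\le m}(-1)^j\frac{y^{2j}}{(2j)!}\,\phi_{m-2j}(x)
\]
solves $\Delta\mathcal P_m=W\mathcal P_m$. By \eqref{powers} and the equation for $\phi_m$, we have $[\mathcal P_m]\le C(m+1)/a$ on $Q_v(2R)$. For even $m$, let $\varphi=\mathcal P_m$ on every edge. For odd $m$, let $\varphi$ be $\mathcal P_m$ on $e$, $-\mathcal P_m$ on $e'$, and zero on the other edges. In both cases $\varphi$ satisfies the Kirchhoff conditions over $v$, so $\mathfrak a(\chi w,\varphi)=0$. Thus Lemma \ref{star} applies to $f$ with $\theta_0=CL\tau^{-4}\mathcal E$. (If $\mathcal E=0$, it applies with every $\theta_0>0$.)

Take $\varphi=e^{-y\sqrt H}g$ in that lemma, with $\|g\|_2=1$ and $0<y\le R$. By the spectral theorem,
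\[
\|D_m\varphi\|_\infty\le C\|H^{\lfloor m/2\rfloor+1}\varphi\|_2\le C\,(m+2)!\,y^{-m-2}.
\]
Therefore
\[
\|e^{-y\sqrt H}f\|_2\le C^L\tau^{-6}\mathcal E\,(R/y)^{L+2}.
\]
Now write $\chi w=w_1+w_2$ with $w_1=H^{-1/2}e^{-|y|\sqrt H}f$. Since $W\ge1$, we have $\int_\Gamma[w_1](x,y)\,dx\le C\|e^{-|y|\sqrt H}f\|_2$. Also $\mathfrak a(w_2,\cdot)=G$, so $\|w_2\|_{H^1}\le C\tau^{-3}\mathcal E$. These two bounds prove the proposition.
\end{proof}

\subsection{Global bounds}\label{s:global}

Let $\Lambda\ge200$ be a constant, to be fixed in Step 2. The constants $C,c$ do not depend on $\Lambda$, and $\om$ is large in terms of $\Lambda$. Put
\begin{gather*}
Y=\sqrt{\log\om},\qquad\ep=\Lambda/Y,\qquad K=e^Y,\qquad\delta=Y^{-2},\\
T=\lceil3\ep\om\rceil,\qquad r=\om^{-1/10},\qquad h=\om^{-1/5}.
\end{gather*}
We assume that
\begin{equation}\label{contra}
n+T|V_*|\le(1-\ep)\om
\end{equation}
and derive a contradiction. This will prove Theorem \ref{main}.

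For $R_j=h_0(8K)^{-j}$, $1\le j\le\lceil1/\ep\rceil$, the intervals $(R_j/2K,4R_j]$ are disjoint. So we can choose $R=R_j$ and $\rho=R/K$ such that
\begin{equation}\label{window}
\#\{i:\rho/2<d(p_i,V_*)\le4R\}\le\ep\om.
\end{equation}
Since $(8K)^{\lceil1/\ep\rceil+1}=\om^{1/\Lambda+o(1)}$, we have $\rho\ge\om^{-1/100}$.

Fix a continuous function $\eta$ on $\Gamma$ which is smooth on the edges with $|\eta''|\le2$, is constant near each boundary vertex, and equals $c_0\,d(x,v)$ near each $v\in V_*$, for some $c_0>0$. Define
\[
U=\sum_{i=1}^nu_{p_i}+T\sum_{v\in V_*}u_v+\delta\om\,(\eta(x)+3y^2)+\sum_{b\text{ Dirichlet}}\log|d(x,b)+iy|.
\]
Consider the measure $\mm=[w]\,e^U\,dx\,dy$ on the set
\[
\Omega=\{|y|\le Y\}\setminus\bigcup_{v\in V_*}Q_v(\rho).
\]
It is even in $y$, and $0<\mm(\Omega)<\infty$.

\medskip
\emph{Step 1: large $|y|$.} By Lemma \ref{weight}(a) and \eqref{contra}, we have $U\le(1-\ep)\om Y+C\om$ for $Y-1\le|y|\le Y$, and $U\ge-C\om$ for $1\le y\le2$. The norm $\|w(\cdot,y)\|_2$ decreases for $y>0$, so Sobolev's inequality gives
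\[
\|w(\cdot,2)\|_2\le C\iint_{\Gamma\times[1,2]}[w]\le C^\om\,\mm(\Omega).
\]
For $y\ge3$, the spectral gap gives
\[
\int_\Gamma[w](x,y)\,dx\le C\|\sqrt H\,w(\cdot,y)\|_2\le C\om\,e^{-\om(y-2)}\|w(\cdot,2)\|_2.
\]
Since $\ep Y=\Lambda$, we obtain
\begin{equation}\label{top}
\mm(\{Y-1\le|y|\le Y\})\le C^\om e^{-\Lambda\om}\,\mm(\Omega).
\end{equation}

\medskip
\emph{Step 2: the rings $\mathcal R_v=Q_v(3\rho)\setminus Q_v(\rho)$.} Fix $v\in V_*$, of degree $\kappa$. Put $x_i=d(p_i,v)$, $I=\{i:x_i\le4R\}$ and $\nu=|I|$. By Lemma \ref{weight}(a), on $Q_v(2R)$ we have
\begin{equation}\label{Uloc}
U=U_v+T\log|x+iy|+\sum_{i\in I}\log|d(x,p_i)+iy|+O(\om),
\end{equation}
where $U_v=\sum_{i\notin I}\log x_i$.

Let $\tau=R/(4\om^2)$. By the inequalities of Chebyshev and Markov for polynomials, $[R,2R]$ contains an interval $[R',R'+\tau]$ on which $\prod_{i\in I}|x-x_i|\ge(R/4)^\nu$. Since $d(x,p_i)\ge|x-x_i|$, we get $e^U\ge C^{-\om}e^{U_v}R^{T+\nu}$ on the corresponding set $\Sigma$. With $k=\nu+\kappa+3$, Proposition \ref{vertex} gives
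\begin{equation}\label{shell}
\iint_{Q_v(R)}\Big(\frac{|y|}\rho\Big)^k[w]\le C^\om K^ke^{-U_v}R^{-T-\nu}\,\mm(\Omega).
\end{equation}

Now fix an edge end $e$ at $v$, and write $z=x+iy$. Let $\Pi(z)=\prod(z-x_i)/\rho$, where the product runs over the $p_i$ on $e$ with $x_i<8\rho$. Then $|\Pi|\le C^\om$ on $Q_v(8\rho)$. By \eqref{Uloc} and \eqref{window}, on the part of $\mathcal R_v$ over $e$,
\begin{equation}\label{ringweight}
e^U\le C^\om e^{U_v}\rho^{T+\nu}K^{\ep\om}|\Pi|.
\end{equation}
We claim that, over $e$,
\begin{equation}\label{ringint}
\iint_{\mathcal R_v}|\Pi|[w]\le C^\om\iint_{Q_v(8\rho)}\Big(\frac{|y|}\rho\Big)^k[w].
\end{equation}
This is clear for the part where $|y|\ge\rho/2$. For the rest, we apply Lemma \ref{carleman}(b) on the rhombus $\{|y|<\min(x,8\rho-x)\}$, with
\[
P(z)=\Pi(z)\Big(\frac{z(8\rho-z)}{\rho^2}\Big)^{k+2},\qquad\chi=\chi_0\Big(\frac yx\Big)\chi_0\Big(\frac y{8\rho-x}\Big).
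\]
Here $0\le\chi_0\in C_c^\infty(-1,1)$ equals $1$ on $[-\frac12,\frac12]$. This $\chi$ is singular at the two real corners. It is nevertheless allowed: $P$ vanishes there to order at least two, so the error made by cutting $\chi$ off near these corners tends to zero.

The product $PF$ has one sign on $(0,8\rho)$. On $\mathcal R_v\cap\{|y|\le\rho/2\}$ we have $\chi=1$ and $|P|\ge|\Pi|$. Where $\chi$ is not locally constant, we have $|y|\ge\frac12\min(x,8\rho-x)$, so that $|\nabla\chi|+|\Delta\chi|\le C/y^2$ and $|P|\le C^\om(|y|/\rho)^{k+2}$. This proves \eqref{ringint}.

Combining \eqref{shell}, \eqref{ringweight} and \eqref{ringint}, and using $R=K\rho$, we get
\begin{equation}\label{ring}
\mm(\mathcal R_v)\le C^\om K^{\ep\om+\kappa+3-T}\,\mm(\Omega)\le C^\om e^{-\Lambda\om}\,\mm(\Omega).
\end{equation}
We now fix $\Lambda$ so large that the factors in \eqref{top} and \eqref{ring} are at most $e^{-\om}$.

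\medskip
It remains to consider points $z_0=(x_0,y_0)$ with $0\le y_0\le Y-1$ which lie outside all the sets $Q_v(3\rho)$. Let $\mathcal N$ be the ball of radius $\om^{-2}$ around such a point. In the next two steps we prove that
\begin{equation}\label{local}
\mm(\mathcal N)\le e^{-\sqrt\om}\,\mm(\Omega).
\end{equation}
All the discs used for this purpose lie in $\Omega$, because $h\ll r\ll\rho$.

\medskip
\emph{Step 3: points with $d(x_0,v)\le2h$ for some $v\in V_*$.} Here $y_0>3\rho$. Let $\kappa=\deg v$, $\delta'=c_0\delta$ and $U_0=U(v,y_0)$, and use the coordinate $z=x+i(y-y_0)$ over each edge. Summing Lemma \ref{weight}(c) over the points in $U$, we find that over $e$, for $|z|\le2r$,
\[
U\ge U_0+\om\big(\alpha_ex+\alpha_0(y-y_0)\big)-C\om r^2/\rho^2.
\]
The coefficients are $O(1/\rho)$. Thanks to $\eta$, they satisfy $\alpha_e+\alpha_{e'}\ge2\delta'$ for $e\neq e'$.

Number the edges $1,\dots,\kappa$ so that $\alpha_1$ is the smallest, and put $\alpha=(\delta'-\alpha_1)_+$. Then $\alpha_1\ge\delta'-\alpha$, and $\alpha_e\ge\delta'+\alpha$ for $e\ne1$. Define
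\[
P(z)=\exp\Big(\om\big(\alpha z-i\alpha_0z+\tfrac{\delta'}{4r}z^2\big)\Big),\qquad\Phi_1(z)=|P(-\bar z)|,\qquad\Phi_e(z)=|P(z)|\quad(e\ne1).
\]
For $x\ge0$ we have $\Phi_1\le\Phi_e$. For $0\le x\le2r$ we have $\delta'x-\frac{\delta'}{4r}\operatorname{Re}z^2\ge\frac{\delta'}{4r}|z|^2$. Since $r/\rho^2\ll\delta'$, and $U$ is $C\om/\rho$-Lipschitz near $(v,y_0)$, we get over each edge $e$
\begin{equation}\label{ridge}
\begin{aligned}
U-U_0-\log\Phi_e&\ge\om\delta'r/8&&\text{for }r\le|z|\le2r,\\
U-U_0-\log\Phi_e&\le C\om h/\rho&&\text{for }|z|\le3h.
\end{aligned}
\end{equation}

Let $\chi$ be a radial cutoff equal to $1$ for $|z|\le r$ and supported in $\{|z|<2r\}$. The functions $g_e=\chi w|_e$ satisfy the Kirchhoff conditions on $x=0$. For $e\ne1$, extend $g_e$ to negative values of $x$ by
\[
g_e(-x,y)=\frac2\kappa\sum_jg_j(x,y)-g_e(x,y).
\]
The value and the normal derivative match on $x=0$, so the extension belongs to $H^2$. We apply Lemma \ref{carleman}(a) to it, and use $\Phi_1\le\Phi_j$. With all integrals taken over $x>0$, this gives
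\[
\iint\Phi_e[g_e]+\iint\Phi_1\Big[\frac2\kappa\sum_jg_j-g_e\Big]\le Cr\sum_j\iint\Phi_j|\Delta g_j|\qquad(e\ne1).
\]
The left-hand sides together also control $\iint\Phi_1[g_1]$. We sum over $e\ne1$ and absorb the terms $Wg_j$, to obtain
\[
\sum_e\iint_{|z|\le r}\Phi_e[w]\le\frac Cr\sum_e\iint_{r\le|z|\le2r}\Phi_e[w].
\]
By \eqref{ridge},
\[
\mm(\mathcal N)\le Cr^{-1}\exp\big(C\om h/\rho-\om\delta'r/8\big)\,\mm(\Omega).
\]
Since $h/\rho\ll\delta'r$ and $\om\delta'r\gg\sqrt\om$, this proves \eqref{local}.

\medskip
\emph{Step 4: points with $d(x_0,V_*)>2h$.} We use a chart centred at $x_0$ and a disc $O=\{|z-z_1|<h_1\}$, chosen as follows.
\begin{itemize}
\item If $y_0\le h/10$, then $d(x_0,V_*)>3\rho$. We take a chart of half-length $\rho$, with $z_1=0$ and $h_1=h$.
\item If $y_0>h/10$, we take a chart of half-length $h$, with $z_1=iy_0$ and $h_1=h/20$. Then $O$ does not meet the real axis.
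\end{itemize}
In both cases $\mathcal N$ is covered by $\{|z-z_1|\le h_1/5\}$. With $\zeta=z-z_1$ and $y_1=\operatorname{Im}z_1$, put
\[
q(z)=\eta(x_0)+3y_1^2+(\eta'(x_0)-6iy_1)\zeta-2\zeta^2.
\]
Since $|\eta''|\le2$, we have $|\zeta|^2\le\eta+3y^2-\operatorname{Re}q\le3|\zeta|^2$. Let $l(z)=z-\xi_b$ if the chart passes through a Dirichlet vertex at $\xi_b$, and $l=1$ otherwise. With the functions $P_p$ of Lemma \ref{weight}(b), define
\[
P=l\,e^{\delta\om q}\prod_{i=1}^nP_{p_i}\prod_{v\in V_*}P_v^T.
\]

In the first case we must check that $PF$ is real and of one sign on $O\cap\R$. All the factors of $P$ are real there. If the chart passes through $p$, then $P_p$ has simple zeroes exactly over $p$. If it does not, then $|P_p(iy_0)|\ge c\rho^2$ by Lemma \ref{weight}(a), so $P_p$ has no zero in $O$, because $h\ll\rho^2$. The factor $l$ accounts for the odd reflection at a Dirichlet vertex. Thus $P$ changes sign exactly where the pull-back of $\varsigma$ does.

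On $O$, the last sum in $U$ equals $\log|l|+O(\log\om)$. Each difference $u_p-\log|P_p|$ is non-negative and vanishes at $z_0$. It is either identically zero or $C/h$-Lipschitz on $O$. There are at most $\om$ such differences, so their sum is at most $1$ within distance $\om^{-2}$ of $z_0$. Therefore
\begin{align*}
e^U&\ge\om^{-C}|P|\,e^{\delta\om|\zeta|^2}&&\text{on }O,\\
e^U&\le\om^C|P|\,e^{3\delta\om h_1^2/25}&&\text{within distance }\om^{-2}\text{ of }z_0.
\end{align*}
We apply Lemma \ref{carleman}(b) with a cutoff equal to $1$ for $|\zeta|\le h_1/2$. The chart covers each point at most twice, so
\[
\mm(\mathcal N)\le\om^C\exp\Big(\big(\tfrac3{25}-\tfrac14\big)\delta\om h_1^2\Big)\,\mm(\Omega).
\]
Since $\delta\om h_1^2\ge c\,\om^{3/5}/\log\om$, this proves \eqref{local}.

\begin{proof}[Proof of Theorem \ref{main}]
The set $\Omega$ is covered by the set in \eqref{top}, the rings $\mathcal R_v$, and $O(\om^5)$ balls $\mathcal N$ together with their mirror images. By \eqref{top}, \eqref{ring} and \eqref{local},
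\[
\mm(\Omega)\le C\om^5e^{-\sqrt\om}\,\mm(\Omega).
\]
This is impossible for large $\om$. So \eqref{contra} fails, and
\[
n\ge\om\Big(1-\frac{(3|V_*|+2)\Lambda}{\sqrt{\log\om}}\Big).
\]
Undoing the normalization $\ell=\pi$ gives the theorem for large $\lambda$. Increasing the constant covers all $\lambda\ge2$.
\end{proof}

\section{Saturating examples -- proof of Theorem \ref{sharp}}

From now on, $W=0$ and the boundary vertices are Dirichlet. We use the following case of a theorem of Berkolaiko and Liu \cite[Theorem 3.6]{BL}: if a connected graph has no loops and no vertices of degree two, then it is $0$-generic for a residual set of edge lengths.

We start from the well-known eigenfunctions which are supported on a circuit with commensurable edge lengths, see for instance \cite{CdV,HKMP}. These vanish on whole edges, so we have to modify them without creating zeroes.

\begin{lemma}\label{scar}
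Let $\cC$ be a circuit whose edge lengths lie in $\frac\pi\om\mathbb N$ and whose total length lies in $\frac{2\pi}\om\mathbb N$. Suppose that no eigenfunction vanishes identically on $\cC$. Let $j$ be the number of eigenvalues below $\om^2$. Then, for all sufficiently close edge lengths, there is a finite combination $F$ with $k_1>j$ such that $N(F)=|\cC|\om/\pi$ if $\cC$ is a cycle, and $N(F)=|\cC|\om/\pi-1$ if $\cC$ is a path. Here $|\cC|$ is the unperturbed length. Moreover, $\lambda_{j+1}\to\om^2$ as the perturbation tends to zero.
\end{lemma}

\begin{proof}
Let $f=\sin\om x$ along $\cC$, starting from a vertex (a boundary vertex if $\cC$ is a path), and let $f=0$ elsewhere. This is an eigenfunction, so $\lambda_{j+1}=\om^2$, and $f$ is orthogonal to $X=\operatorname{span}(f_1,\dots,f_j)$.

Restriction to $\cC$ is injective on $X$. Indeed, if $\varphi\in X$ vanishes on $\cC$, then so do all $H^i\varphi$, and hence so does each spectral component of $\varphi$.

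Choose $g_0$ smooth on the edges, positive on $\Gamma\setminus V_b$, equal to $1$ near the inner vertices, and equal to the distance to $V_b$ near $V_b$. By injectivity, there is a smooth $g_1$, supported in the interiors of the edges of $\cC$, such that $g_0+g_1\perp X$. For small $t>0$, put
\[
F_0=f+t(g_0+g_1).
\]
Then $F_0$ lies in the domain of $H$ and is orthogonal to $X$. It is positive at the inner vertices and on $\Gamma\setminus(\cC\cup V_b)$. Along $\cC$ it is $C^1$-close to $\sin\om x$. So $F_0$ has the stated number of zeroes, they are all simple and lie inside edges, and $F_0'\ne0$ on $V_b$. The count is therefore stable under edgewise $C^1$-small perturbations which vanish on $V_b$.

We transplant $F_0$ to a nearby graph by diffeomorphisms of the edges which are $C^2$-close to the identity and are translations near the endpoints. The transplanted function lies in the domain of the new operator. The eigenvalues depend continuously on the lengths \cite{BK}. The first $j$ normalized eigenfunctions are sinusoids with bounded amplitudes on each edge, so they accumulate in $C^1$ only at elements of $X$. Hence the projection of $F_0$ on their span tends to zero in $C^1$.

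We subtract this projection. The eigenfunction expansion of what remains converges in the graph norm of $H$, hence in $C^1$. A sufficiently long partial sum is the required $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix a circuit $\cC$ and an integer $k$. Let $\mathcal O_{\cC,k}$ be the interior of the set of length vectors for which some finite combination has $k_1>k$ and $N(F)\le|\cC|\sqrt{\lambda_{k_1}}/\pi+1$. We claim that $\mathcal O_{\cC,k}$ is dense.

Start from any $0$-generic length vector. For large $\om$, change the lengths on $\cC$ by $O(1/\om)$ so that they lie in $\frac{2\pi}\om\mathbb N$, and keep the other lengths fixed. An eigenfunction of the new graph which vanishes on $\cC$ would also define an eigenfunction of the old graph. It would vanish at an inner vertex, which is excluded. So Lemma \ref{scar} applies, with $j\ge k$ if $\om$ is large, and the new length vector belongs to $\mathcal O_{\cC,k}$. This proves the claim.

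The intersection of all the sets $\mathcal O_{\cC,k}$ with the set of $0$-generic lengths is residual. For lengths in this intersection, we take $\cC$ to be a shortest circuit. This proves the first assertion. The second follows from the first, Corollary \ref{cor} and Weyl's law.
\end{proof}

\section{The role of the geometry -- proof of Theorem \ref{examples}}

\begin{proof}[Proof of Theorem \ref{examples}]
(a) Take the star with edge lengths $1,1,k+1$. Let $\cC$ consist of the two edges of length $1$, and let $\om=\pi$. An eigenfunction vanishing on $\cC$ would have zero Cauchy data on the third edge, so there is none. That edge has $k$ Dirichlet eigenvalues below $\pi^2$, so $j\ge k$ by the min-max principle. Lemma \ref{scar} gives a combination with $k_1>k$ and $N(F)=1$ on every nearby star, and some of these stars are $0$-generic.

(b) Let the loop have length $g$ and the pendant edge length $a$, so that $\ell=\min(g,a+g/2)$. The eigenfunctions which are odd under the reflection of the loop vanish on the pendant edge. They have eigenvalues $\lambda=(2\pi i/g)^2$, $i\ge1$, and at most $g\sqrt\lambda/\pi$ sign changes. This settles the case $\ell=g$.

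By Weyl's law, the number of even eigenfunctions with eigenvalue below $\lambda$ is
\[
J=(a+g/2)\sqrt\lambda/\pi+O(1).
\]
Divide the pendant edge into $J+1$ intervals. Some non-zero function $F$, constant on each of these intervals and zero on the loop, is orthogonal to these $J$ eigenfunctions. It is also orthogonal to all the odd ones, and $S(F)\le J$. This settles the case $\ell=a+g/2$.
\end{proof}

\end{document}
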